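\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\tc}{\mathrm{tc}}
\newcommand{\ltc}{\mathrm{ltc}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}

\begin{document}

\title[Exact thresholds for monochromatic tree covers]{Exact thresholds for
covering edge-coloured random graphs with monochromatic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05C80 (primary); 05C70, 05D05 (secondary)}
\keywords{Monochromatic trees, random graphs, hitting times, local colourings}

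\begin{abstract}
We study when every $r$-edge-colouring of a random graph admits a cover of the
vertices by $r$ monochromatic trees. For every $r\ge2$ we prove that, with high
probability, the random graph process has such covers with one tree of each
colour from exactly the moment at which every $2^{r-1}$ vertices have a common
neighbour. With no restriction on the colours of the trees, we show that the
threshold is $(\ln n/n)^{1/8}$ for four colours and $(\ln n/n)^{1/16}$ for five.
For $r$-local colourings we solve the unrestricted problem for every $r$: the
covers exist from exactly the moment at which every $\binom{2r-1}{r}$ vertices
have a common neighbour.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$, let $\tc_r(G)$ be the least $t$ such that every
$r$-edge-colouring of $G$ contains $t$ monochromatic trees that together cover
$V(G)$. A single vertex counts as a tree of any colour.

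The monochromatic stars at one vertex show that $\tc_r(K_n)\le r$. Ryser's
conjecture is equivalent to the bound $\tc_r(G)\le(r-1)\alpha(G)$. It was proved
for $r=3$ by Aharoni~\cite{Ah}, and counterexamples for large $r$ were announced
in~\cite{OAI}. Since $\tc_r(G)\ge r$ whenever $\alpha(G)\ge r$ (see~\cite{BD}),
the best one can hope for in a sparse graph is a cover by $r$ trees.

Bal and DeBiasio~\cite{BD} asked for which $p$ the random graph $G(n,p)$ attains
this value with high probability (w.h.p.), and they conjectured that the
threshold is $(\ln n/n)^{1/r}$. Kohayakawa, Mota and Schacht~\cite{KMS}
confirmed this for $r=2$ and presented a counterexample for $r\ge3$, due to
Ebsen, Mota and Schnitzer. Buci\'c, Kor\'andi and Sudakov~\cite{BKS} then placed
the threshold between
\begin{equation}\label{eq:BKS}
  \Big(\frac{\ln n}{n}\Big)^{\sqrt r/2^{r-2}}
  \qquad\text{and}\qquad
  \Big(\frac{\ln n}{n}\Big)^{1/2^{r}}.
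\end{equation}
For $r=3$, Kohayakawa, Mendon\c ca, Mota and Sch\"ulke~\cite{KMMS} improved the
upper bound to $(\ln n/n)^{1/6}$, and Brada\v c and Buci\'c~\cite{BB} proved
that the threshold is $(\ln n/n)^{1/4}$. The latter paper also ties the
threshold for general $r$ to an extremal problem on hypergraphs.

Our main result improves the upper bound in~\eqref{eq:BKS} for every $r$. It is
exact, down to the last edge, for covers by trees of distinct colours, a notion
introduced in~\cite{BD}. Recall that the \emph{random graph process}
$G_0\subseteq G_1\subseteq\dots\subseteq G_{\binom n2}$ adds the edges of $K_n$
one at a time in uniformly random order.

\begin{theorem}\label{thm:main}
Let $r\ge2$. W.h.p., the following are equivalent for every graph $G$ of the
random graph process.
\begin{enumerate}[label=\upshape(\roman*)]
\item Every $2^{r-1}$ vertices of $G$ have a common neighbour.
\item In every $r$-edge-colouring of $G$, some vertex is joined to each other
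  vertex by a monochromatic path.
\item In every $r$-edge-colouring of $G$, there are trees $T_1,\dots,T_r$
  covering $V(G)$ such that $T_i$ has colour $i$.
\end{enumerate}
\end{theorem}

In particular, for every $\varepsilon>0$, w.h.p.\ $\tc_r(G(n,p))\le r$ when
\[
  p\ge\Big(\frac{(2^{r-1}+\varepsilon)\ln n}{n}\Big)^{1/2^{r-1}}.
\]
The exponent agrees with the known thresholds for $r=2$ and $r=3$. We show that
it is also the right one in the next two cases, even when the trees may repeat
colours.

\begin{theorem}\label{thm:small}
\leavevmode
\begin{enumerate}[label=\upshape(\alph*)]
\item W.h.p., a graph $G$ of the random graph process satisfies $\tc_4(G)\le4$
  if and only if every eight of its vertices have a common neighbour.
\item There are $c,C>0$ such that w.h.p.\ $\tc_5(G(n,p))>5$ if
  $p\le c(\ln n/n)^{1/16}$, and w.h.p.\ $\tc_5(G(n,p))\le5$ if
  $p\ge C(\ln n/n)^{1/16}$.
\end{enumerate}
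\end{theorem}

An edge-colouring is \emph{$r$-local} if at most $r$ colours appear at each
vertex. Such colourings were introduced in~\cite{GLST}, and their monochromatic
partitions were studied in~\cite{CS,LS}. Define $\ltc_r(G)$ as $\tc_r(G)$, but
for $r$-local colourings. Here we obtain the complete answer for every $r$, with
no condition on the colours of the trees.

\begin{theorem}\label{thm:local}
Let $r\ge2$. W.h.p., a graph $G$ of the random graph process satisfies
$\ltc_r(G)\le r$ if and only if every $\binom{2r-1}{r}$ of its vertices have a
common neighbour.
\end{theorem}

These results also describe the critical window. Let $k$ be $2^{r-1}$, $8$ or
$\binom{2r-1}r$, and let $np^k=k\ln n+c$ for a constant $c$. By
Lemma~\ref{lem:poisson} below, the probability that $G(n,p)$ has the covering
property in Theorem~\ref{thm:main}, \ref{thm:small}(a) or~\ref{thm:local},
respectively, tends to $\exp(-e^{-c}/k!)$.

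We do not determine the threshold for $\tc_r(G(n,p))\le r$ when $r\ge6$. In that
range our contribution is the upper bound only. We also do not treat the
partition problem of~\cite{BD}, in which the trees must be disjoint.

Section~\ref{sec:prelim} contains the algebraic and probabilistic tools.
Section~\ref{sec:sketch} outlines the argument and explains which ideas come
from earlier work. The three theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $r\ge2$ is fixed and $n\to\infty$. We treat two settings at once. In
each of them we have a finite set $\Sigma$ of \emph{symbols}, a family $\cF$ of
\emph{admissible} subsets of $\Sigma$, and a number $k$.
\begin{itemize}
\item In the \emph{partite setting}, each symbol has a colour from $[r]$, a set
  is admissible if it contains exactly one symbol of each colour, and
  $k=2^{r-1}$.
\item In the \emph{local setting}, the admissible sets are all the $r$-subsets
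  of $\Sigma$, and $k=\binom{2r-1}{r}$.
\end{itemize}

The following representation goes back to Lov\'asz~\cite{Lo} in the local
setting and to Alon~\cite{Al} in the partite setting.

\begin{lemma}\label{lem:vectors}
In either setting, there are a real vector space $E$ of dimension $2k$, a
non-degenerate symmetric or skew-symmetric bilinear form
$\langle\cdot,\cdot\rangle$ on $E$, and a map $f\colon\cF\to E$ such that
$\langle f(S),f(T)\rangle=0$ if and only if $S\cap T\neq\emptyset$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{2r}$ be the standard basis of $\RR^{2r}$, and let $e_I$, for
$I\in\binom{[2r]}r$, be the corresponding basis of $\bigwedge^r\RR^{2r}$. Define
the form by $x\wedge y=\langle x,y\rangle\,e_1\wedge\dots\wedge e_{2r}$.

In the local setting, assign vectors of $\RR^{2r}$ in general position to the
symbols, and let $E=\bigwedge^r\RR^{2r}$. In the partite setting, assign
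pairwise independent vectors from the span of $e_{2i-1}$ and $e_{2i}$ to the
symbols of colour $i$, and let $E$ be spanned by those $e_I$ for which $I$
contains exactly one of $2i-1$ and $2i$ for each $i$.

In both cases $\dim E=2k$. The form is non-degenerate on $E$, because the family
of sets $I$ with $e_I\in E$ is closed under complementation. Let $f(S)\in E$ be
the wedge product, in any order, of the vectors assigned to the symbols of $S$.
The $2r$ factors of $f(S)\wedge f(T)$ are linearly independent exactly when $S$
and $T$ are disjoint.
\end{proof}

For a subspace $L\subseteq E$ we have $\dim L^\perp=2k-\dim L$. Hence
\begin{equation}\label{eq:iso}
  L\subseteq L^\perp\ \text{ implies }\ \dim L\le k,
  \text{ with equality only if }L=L^\perp.
\end{equation}

We turn to random graphs. Call a set of vertices \emph{lonely} if it has no
common neighbour. The next lemma is standard.

\begin{lemma}\label{lem:poisson}
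Let $k\ge2$ and $c\in\RR$ be fixed, and let $np^k=k\ln n+c$. The number of
lonely $k$-sets in $G(n,p)$ converges in distribution to a Poisson variable with
mean $e^{-c}/k!$.
\end{lemma}

\begin{proof}
Fix $j\ge1$, and let $U_1,\dots,U_j$ be distinct $k$-sets with union $U$. A
vertex outside $U$ is a common neighbour of at least one $U_i$ with probability
$jp^k-O(p^{k+1})$. These events are independent of each other and of the event
that $U$ spans no edge, which has probability $1-o(1)$. As $np^{k+1}\to0$, all
the $U_i$ are lonely with probability $(1+o(1))(e^{-c}n^{-k})^j$. So the $j$th
factorial moment of the number of lonely $k$-sets tends to $(e^{-c}/k!)^j$, and
the lemma follows by the method of moments.
\end{proof}

For disjoint sets of vertices $A$ and $B$, let $\Gamma(A,B)$ be the set of
common neighbours of $B$ that have at least one neighbour in $A$.

\begin{definition}
An $n$-vertex graph with $n>k$ is \emph{$(k,K)$-good} if it has no lonely
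$k$-set and there is a number $m$ with $0<m\le n$ such that the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} If $A$ and $B$ are disjoint, $|A|\ge2$ and $|B|=k-1$, then
  $|\Gamma(A,B)|\ge\min\{2k|A|,m\}$.
\item\label{G2} If $Y$ and $Y'$ are disjoint sets of size at least $m/K$, and
  each of them lies in the common neighbourhood of some $(k-1)$-set, then there
  is an edge between $Y$ and $Y'$.
\end{enumerate}
\end{definition}

Taking $A$ to be the complement of $B$ in~\ref{G1}, we see that every $k-1$
vertices of such a graph have at least $m$ common neighbours. Let $t_k$ be the
first time at which the random graph process has no lonely $k$-set.

\begin{lemma}\label{lem:process}
For fixed $k\ge2$ and $K\ge1$, the following hold w.h.p.
\begin{enumerate}[label=\upshape(\alph*)]
\item The graph $G_{t_k-1}$ has maximum degree $o(n)$ and contains an
  independent lonely $k$-set.
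\item The graph $G_{t_k}$ is $(k,K)$-good.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the edges of $K_n$ independent uniform weights in $[0,1]$ and add them in
increasing order of weight. Let $G(q)$ consist of the edges of weight at most
$q$. Fix $c>0$, and define $p$ and $p'$ by $np^k=k\ln n-c$ and
$n(p')^k=k\ln n+c$. By Lemma~\ref{lem:poisson}, the probability that
\begin{equation}\label{eq:sandwich}
  G(p)\subseteq G_{t_k-1}\subseteq G_{t_k}\subseteq G(p')
\end{equation}
tends to $\exp(-e^{-c}/k!)-\exp(-e^{c}/k!)$, which is arbitrarily close to $1$
for large $c$. It therefore suffices to show, for each fixed $c$, that
w.h.p.\ \eqref{eq:sandwich} implies (a) and (b).

Whether a set is lonely does not depend on the edges inside it. Hence the
expected number of $k$-sets that are lonely in $G(p)$ and span an edge of
$G(p')$ is $O(p')=o(1)$. The graph $G_{t_k-1}$ has a lonely $k$-set, and this
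set is also lonely in $G(p)$. Moreover, w.h.p.\ $G(p')$ has maximum degree at
most $2np'$. This proves~(a).

For (b), put $h=\lfloor1/(10p)\rfloor$ and $m=h(\ln n)/100$. Then
$m=\Theta(np^{k-1})$ and $pm=\Theta(\ln n)$. Let $A$ and $B$ be disjoint, with
$|B|=k-1$ and $|A|=a$, where $2\le a\le h$. Since $1-(1-p)^a\ge0.95pa$, the size
of $\Gamma(A,B)\setminus A$ in $G(p)$ is binomial with mean
\[
  \lambda=(n-a-k+1)\,p^{k-1}\big(1-(1-p)^a\big)\ge0.9\,ak\ln n .
\]
By Chernoff's inequality~\cite[Theorem~2.1]{JLR}, it is at most $\lambda/100$
with probability at most
\[
  \exp\Big(-\lambda\Big(1-\frac{1+\ln100}{100}\Big)\Big)
  \le e^{-0.9\lambda}\le n^{-0.81ak}.
\]
As $a,k\ge2$, there are at most $n^{a+k-1}\le n^{0.75ak}$ choices of $A$ and
$B$. Summing over $a$, we find that w.h.p.\ $|\Gamma(A,B)|\ge|A|(\ln n)/100$ for
all these pairs. This is at least $2k|A|$, and it equals $m$ when $|A|=h$. A
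larger set $A$ contains a subset of size $h$. Thus \ref{G1} holds in $G(p)$, and
so in $G_{t_k}$.

It remains to check~\ref{G2}. For a suitable constant $C$, w.h.p.\ every
$(k-1)$-set has at most $Cm$ common neighbours in $G(p')$. Fix two $(k-1)$-sets
$B$ and $B'$, reveal the weights of all edges meeting $B\cup B'$, and suppose
that both sets obey this bound. There are at most $2^{2Cm}$ choices of disjoint
sets $Y$ and $Y'$ of size at least $m/K$ in their respective common
neighbourhoods in $G(p')$. At least $(m/K-2k)^2$ pairs between $Y$ and $Y'$ are
still unrevealed. The probability that none of them is an edge of $G(p)$ is at
most
\[
  \exp\big(-p(m/K-2k)^2\big)=\exp\big(-\Omega(m\ln n)\big).
\]
Since $m\to\infty$, a union bound over the at most $n^{2k}2^{2Cm}$ choices
finishes the proof.
\end{proof}

The following result of Bal and DeBiasio~\cite[Lemma~6.4(ii)]{BD}, stated in the
form used in~\cite{BKS,BB}, is needed only for Theorem~\ref{thm:small}(b).

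\begin{lemma}\label{lem:BD}
For all integers $\ell>k\ge2$ there is $c>0$ such that, for
$p\le c(\ln n/n)^{1/k}$, w.h.p.\ $G(n,p)$ has an independent set of size $\ell$
all of whose $k$-subsets are lonely.
\end{lemma}

\section{A sketch of the proof}\label{sec:sketch}

Label each vertex by the set of monochromatic components containing it. The
labels of adjacent vertices meet, and we look for a label that meets all the
others. Lemma~\ref{lem:vectors} turns labels into vectors of a space $E$ of
dimension $2k$, and turns meeting into orthogonality. Some $2k$ vertices span
all these vectors, and any common neighbour of them has the label we want. This
is essentially the argument of~\cite{BKS}. Our task is to manage with $k$
vertices instead of $2k$.

\medskip\noindent\emph{Halving the dimension.}
We use two ideas of Brada\v c and Buci\'c~\cite{BB}: the number of different
labels can be reduced to a constant, and any two frequent labels meet. The
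frequent labels therefore span a subspace $L$ with $L\subseteq L^\perp$, and so
$\dim L\le k$. Subspaces of this kind were used by Scott and Wilmer~\cite{SW} to
bound set-pair systems in which one family is intersecting. Now it is enough to
find a vertex with a frequent label that is adjacent to a set spanning all the
vectors modulo $L^\perp$. Such a set needs at most $k$ vertices, and if it needs
fewer, then its common neighbourhood is large enough.

\medskip\noindent\emph{The last dimension.}
If exactly $k$ vertices are needed, they may have just one common neighbour. In
this case, however, $L=L^\perp$. Assuming that there is no cover, we show that
the set $X$ of vertices whose vectors lie outside $L$ contains all common
neighbours of all bases of $E/L$. Exchanging one element of a basis and
applying~\ref{G1} then forces a frequent label into $X$, which is absurd. This
step is related to the cascade arguments of~\cite{KMNSS,BKS}.

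\medskip\noindent\emph{Colourings without a cover.}
Conversely, a lonely $k$-set lets us label almost all vertices by the members of
an intersecting family of size $k$, while a few exceptional vertices get labels
that are expensive to cover. We give four such families.

\section{Proof of Theorems~\ref{thm:main}--\ref{thm:local}}\label{sec:proof}

All the properties in the three theorems are preserved by adding edges. For the
statements about the process, it therefore suffices to find the covers in
$G_{t_k}$ and to find a colouring of $G_{t_k-1}$ without one. We do this in
Subsections~\ref{sec:upper} and~\ref{sec:lower}, respectively.

\subsection{Finding a cover}\label{sec:upper}

A \emph{labelling} of a graph $G$, in either setting, assigns an admissible set
$S(v)$ to each vertex $v$ in such a way that $S(u)\cap S(v)\ne\emptyset$ for
every edge $uv$. Put $K=(2kr+r)^r$.

\begin{lemma}\label{lem:main}
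In either setting, every labelling of a $(k,K)$-good graph has a vertex whose
label meets all the labels.
\end{lemma}

\begin{proof}
Suppose that $S$ is a labelling of a $(k,K)$-good graph $G$ with no such vertex.
Add new symbols $*_1,\dots,*_r$ to $\Sigma$, where $*_i$ has colour $i$ in the
partite setting. Take $E$ and $f$ from Lemma~\ref{lem:vectors}.

We first reduce the number of labels. Choose a set $W$ of at most $2k$ vertices
such that every vector $f(S(v))$ is in the span of the vectors $f(S(w))$ with
$w\in W$. By linearity, a label that meets $S(w)$ for all $w\in W$ meets all the
labels. So no label does this.

Let $\Sigma_0=\bigcup_{w\in W}S(w)$. Obtain the \emph{reduced label} $R(v)$ from
$S(v)$ by replacing the symbols outside $\Sigma_0$ as follows. In the partite
setting, replace such a symbol of colour $i$ by $*_i$. In the local setting, if
there are $j$ such symbols, replace them by $*_1,\dots,*_j$. Then $R$ is a
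labelling of $G$, and it takes at most $K$ values. For $w\in W$ we have
$R(v)\cap R(w)=S(v)\cap S(w)$. Hence, writing $g(v)=f(R(v))$, we conclude that
\begin{equation}\label{eq:none}
  \text{for every $z\in V(G)$ there is $w\in V(G)$ with
  $\langle g(z),g(w)\rangle\ne0$.}
\end{equation}

Call a reduced label \emph{frequent} if it is carried by at least $m/K$ common
neighbours of some $(k-1)$-set. Let $L\subseteq E$ be spanned by the vectors of
the frequent labels. By the pigeonhole principle,
\begin{equation}\label{eq:pigeon}
  \text{among any $m$ or more common neighbours of a $(k-1)$-set, some $z$ has
  $g(z)\in L$.}
\end{equation}
By~\ref{G2}, any two distinct frequent labels appear at the ends of an edge, so
they meet. Every label also meets itself. Thus $L\subseteq L^\perp$, and
\eqref{eq:iso} gives
\begin{equation}\label{eq:dim}
  \dim(E/L^\perp)=\dim L\le k.
\end{equation}

Call a set $U\subseteq V(G)$ \emph{spanning} if $g(v)$ lies in
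$L^\perp+\operatorname{span}\{g(u):u\in U\}$ for every vertex $v$.

\begin{claim}\label{cl:outside}
If $z$ is a common neighbour of a spanning set $U$, then $g(z)\notin L$.
\end{claim}

\begin{proof}
The vector $g(z)$ is orthogonal to $g(u)$ for every $u\in U$. If it were in $L$,
it would also be orthogonal to $L^\perp$, and hence to every $g(v)$. This
contradicts~\eqref{eq:none}.
\end{proof}

Let $U$ be a smallest spanning set. By~\eqref{eq:dim} we have $|U|\le k$. Every
$(k-1)$-set has at least $m$ common neighbours, so by~\eqref{eq:pigeon} and
Claim~\ref{cl:outside} no $(k-1)$-set is spanning. Therefore $|U|=k$. It follows
that $\dim L=k$, that $L=L^\perp$, and that the vectors $g(u)$ with $u\in U$
form a basis of $E/L$.

Let $X=\{v\in V(G):g(v)\notin L\}$. For $u\in U$, let $X_u$ be the set of
vertices $x$ such that $g(u)$ has a non-zero coefficient when $g(x)+L$ is
expanded in this basis. Then $X=\bigcup_{u\in U}X_u$. The set $X$ contains $U$.
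As $U$ is not lonely, Claim~\ref{cl:outside} shows that $X$ contains a further
vertex. So $|X|>k$, and we may fix $u\in U$ with
\[
  |X_u|\ge|X|/k>1.
\]

Put $B=U\setminus\{u\}$. This set is disjoint from $X_u$, and $B\cup\{x\}$ is
spanning for every $x\in X_u$. Claim~\ref{cl:outside} therefore gives
$\Gamma(X_u,B)\subseteq X$. On the other hand, by~\ref{G1},
\[
  |\Gamma(X_u,B)|\ge\min\{2k|X_u|,m\}\ge\min\{2|X|,m\}.
\]
Hence $|\Gamma(X_u,B)|\ge m$. By~\eqref{eq:pigeon}, some
$z\in\Gamma(X_u,B)\subseteq X$ has $g(z)\in L$, contrary to the definition
of~$X$.
\end{proof}

\begin{proof}[Proof of the upper bounds in
Theorems~\ref{thm:main}--\ref{thm:local}]
By Lemma~\ref{lem:process}, we may assume that $G=G_{t_k}$ is $(k,K)$-good. We
use the monochromatic components of a given colouring as symbols, regarding
components of different colours as different.

Let $k=2^{r-1}$ and consider an $r$-edge-colouring of $G$. Let $S(v)$ consist of
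the $r$ monochromatic components containing $v$, including those that are single
vertices. This is a labelling in the partite setting. Lemma~\ref{lem:main} gives
a vertex that shares a monochromatic component with every other vertex, which is
property~(ii). In the language of~\cite{KMMS}, it is adjacent to all other
vertices of the shortcut graph. Spanning trees of its $r$ components give~(iii),
and hence $\tc_r(G)\le r$. The cases $r=4$ and $r=5$, together with
Lemma~\ref{lem:poisson}, give the upper bounds in Theorem~\ref{thm:small}.

Now let $k=\binom{2r-1}r$ and consider an $r$-local colouring. Each vertex $v$
lies in at most $r$ monochromatic components that have an edge. Let $S(v)$
consist of these, padded to size $r$ with symbols used for no other vertex.
Lemma~\ref{lem:main} again gives a vertex whose components cover $V(G)$, so
$\ltc_r(G)\le r$.
\end{proof}

\subsection{Colourings without a cover}\label{sec:lower}

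We turn set systems into colourings as in~\cite{BKS,BB}. To reach the time
$t_k-1$, we need systems that use only one lonely set.

\begin{definition}
A \emph{$k$-pattern} is a pair $(\cT,\cW)$ of finite families of non-empty sets,
each of at most $r$ symbols, such that $|\cT|=k$, any two members of $\cT$ meet,
and each member of $\cW$ is disjoint from at most one member of $\cT$. It is
\emph{simple} if each member of $\cT$ is disjoint from exactly one member of
$\cW$. It is \emph{partite} if the symbols have colours from $[r]$ and no member
of $\cT\cup\cW$ has two symbols of the same colour.
\end{definition}

Say that $G$ \emph{realises} the pattern if it has an $r$-local colouring and
distinct vertices $v_A$, for $A\in\cW$, with the following property.
\begin{enumerate}[label=($\star$)]
\item\label{star} For every monochromatic tree with at least one edge, there is
  a symbol $s$ such that $s\in A$ whenever the tree contains $v_A$.
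\end{enumerate}
For a partite pattern we also require that the colours come from $[r]$ and that
$s$ has the colour of the tree.

Let $\tau(\cW)$ be the least size of a set of symbols meeting every member of
$\cW$. In a realisation, at least $\tau(\cW)$ monochromatic trees are needed to
cover $V(G)$. Indeed, given a cover, choose the symbol from~\ref{star} for each
tree with an edge, and any symbol of $A$ for a tree consisting of $v_A$ alone.
The chosen symbols meet every member of $\cW$.

\begin{lemma}\label{lem:realise}
Fix a $k$-pattern $(\cT,\cW)$ with $k\ge2$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If the pattern is simple, then w.h.p.\ $G_{t_k-1}$ realises it.
\item There is $c>0$ such that w.h.p.\ $G(n,p)$ realises the pattern if
  $p\le c(\ln n/n)^{1/k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find an independent set $I=\{v_A:A\in\cW\}$ and, for each $v\notin I$,
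a set $S(v)\in\cT$ that meets $A$ whenever $v$ is adjacent to $v_A$.

In case (a), exactly $k$ members of $\cW$ are disjoint from some member of
$\cT$. Place them on the independent lonely set given by
Lemma~\ref{lem:process}. As the maximum degree is $o(n)$, we can place the other
members so that $I$ is independent. A vertex $v\notin I$ is non-adjacent to some
vertex $v_A$ of the lonely set. Let $S(v)$ be the member of $\cT$ disjoint from
$A$. It meets every other member of $\cW$.

In case (b), take $I$ inside a set given by Lemma~\ref{lem:BD}. A vertex
$v\notin I$ has at most $k-1$ neighbours in $I$, and each of them rules out at
most one member of $\cT$. So $S(v)$ can be chosen.

Put $S(v_A)=A$. For every edge $uv$ we may now choose a symbol
$s(uv)\in S(u)\cap S(v)$. Colour $uv$ with $s(uv)$ or, if the pattern is
partite, with the colour of $s(uv)$. This colouring is $r$-local, and two edges
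of the same colour at a vertex have the same symbol. Hence all edges of a
monochromatic tree have the same symbol, and it lies in $S(v)$ for every vertex
$v$ of the tree. This gives~\ref{star}.
\end{proof}

In two of the constructions we identify a word $x\in\{0,1\}^J$, where
$J\subseteq[r]$, with the set of symbols $\{(i,x_i):i\in J\}$. The symbol
$(i,b)$ has colour $i$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We adapt the cube example of Bal and DeBiasio~\cite{BD}. Let $H=\{(r,0)\}$ and
\[
  \cT=\big\{x\cup H:x\in\{0,1\}^{[r-1]}\big\},\qquad
  \cW=\{0,1\}^{[r-1]}\cup\{H\}.
\]
The set $H$ meets every member of $\cT$. A word $y\in\cW$ is disjoint from
$x\cup H$ exactly when $x$ and $y$ differ in every coordinate. So this is a
simple partite $2^{r-1}$-pattern, and w.h.p.\ $G_{t_k-1}$ realises it.

Suppose that trees $T_1,\dots,T_r$, with $T_i$ of colour $i$, cover the vertices
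in this colouring. By~\ref{star}, for each $i<r$ there is $b_i\in\{0,1\}$ such
that every word $y\in\{0,1\}^{[r-1]}$ with $v_y\in T_i$ has $y_i=b_i$. Let $y$
be the word with $y_i=1-b_i$ for all $i<r$. Then $v_y\in T_r$. As $y$ has no
symbol of colour $r$, the tree $T_r$ is the single vertex $v_y$. Thus
$v_H\in T_j$ for some $j<r$, and for the same reason $T_j$ is the single vertex
$v_H$. If $y'$ is obtained from $y$ by changing the $j$th coordinate, then
$v_{y'}$ lies in none of the trees, a contradiction. So (iii) fails in
$G_{t_k-1}$, and with it~(ii).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:small}(a)]
The symbols are the twelve lines of the affine plane $\FF_3^2$, coloured by
their four directions. For a point $x$, let $P_x$ be the set of the four lines
through $x$. Put
\[
  \cT=\{P_x:x\ne0\},\qquad
  \cW=\{P_0\}\cup\{P_x\setminus P_0:x\ne0\}.
\]
Any two of the sets $P_x$ meet. For $x\ne0$, the three lines of
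$P_x\setminus P_0$ cover every point except $0$ and $-x$. Hence $P_{-x}$ is the
only member of $\cT$ disjoint from $P_x\setminus P_0$, and we have a simple
partite $8$-pattern. By Lemma~\ref{lem:realise}(a), it remains to show that
$\tau(\cW)\ge5$.

A set of lines meeting every member of $\cW$ contains a line through $0$, and
those of its lines that avoid $0$ cover all non-zero points. At least four lines
of the second kind are needed. This is a case of the theorem of
Jamison~\cite{Ja} and of Brouwer and Schrijver~\cite{BS}, and we recall the
short argument. Suppose that three lines $\{\lambda_i=1\}$ suffice, where the
$\lambda_i$ are linear forms, not necessarily distinct. Then
$(1-\lambda_1)(1-\lambda_2)(1-\lambda_3)$ equals $1$ at the origin and vanishes
elsewhere. But every monomial of degree at most three in two variables sums to
zero over $\FF_3^2$, since one of its exponents is $0$ or $1$. This
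contradiction gives $\tau(\cW)\ge5$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:small}(b)]
The \emph{weight} of a word is its number of ones. Let $\cT$ consist of the
words in $\{0,1\}^{[5]}$ of weight $0$, $3$ or $4$. There are $1+10+5=16$ of
them. Their complements have weight $5$, $2$ or $1$, so any two members of $\cT$
meet. Let $\cW$ consist of all words $y\in\{0,1\}^J$, with
$\emptyset\ne J\subseteq[5]$, that are disjoint from at most one member of
$\cT$. This is a partite $16$-pattern. By Lemma~\ref{lem:realise}(b), it
suffices to show that every set $Z$ of five of the ten symbols is disjoint from
some member of $\cW$.

Let $A$, $B$ and $C$ be the sets of colours in which $Z$ has two symbols, no
symbol and one symbol, respectively. Then $|A|=|B|\le2$. We choose
$y\in\{0,1\}^{B\cup C}$. On $C$ we take the symbols that are not in $Z$, so $y$
is disjoint from $Z$ however we define it on $B$. If $y$ has weight $w$ on $C$,
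then we can give it any total weight $s$ with $w\le s\le w+|B|$.

A word $x\in\cT$ is disjoint from $y$ exactly when the complement of $x$ extends
$y$. So $y\in\cW$ provided that at most one extension of $y$ to $[5]$ has weight
in $\{1,2,5\}$.
\begin{itemize}
\item If $|A|=0$, there is only one extension.
\item If $|A|=1$, choose $s\in\{w,w+1\}$ with $s\ne1$. The two extensions have
  weights $s$ and $s+1$, which are not both in $\{1,2,5\}$.
\item If $|A|=2$, then $w\le|C|=1$, so we may choose $s=2$. The four extensions
  have weights $2$, $3$, $3$ and $4$.
\end{itemize}
In each case $y\in\cW$. Hence $\tau(\cW)\ge6$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:local}]
Let $\cT$ consist of the $r$-subsets of $[2r-1]$, and let $\cW$ consist of its
$(r-1)$-subsets. Any two members of $\cT$ meet, and a member of $\cW$ is
disjoint from a member of $\cT$ exactly when they are complementary. So this is
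a simple $\binom{2r-1}r$-pattern. Every set of at most $r$ symbols misses some
member of $\cW$, and thus $\tau(\cW)\ge r+1$. By Lemma~\ref{lem:realise}(a),
w.h.p.\ $\ltc_r(G_{t_k-1})>r$.
\end{proof}

\end{document}
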